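\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{altthm}{Theorem}
\renewcommand{\thealtthm}{\Alph{altthm}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Liouville Theorems and Subcritical Periodic Solutions\\ for Fractional Heat Equations of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative entire solutions of
\[
(\partial_t-\Delta)^\alpha u=u^\lambda\quad\text{in }\R^n\times\R .
\]
For $\alpha\le1$, the Liouville theorem for this equation is known to hold up to the Sobolev exponent $\lambda_S(n,\alpha)=\frac{n+2\alpha}{n-2\alpha}$. For stationary solutions the same is true for every $\alpha$. We show that the parabolic statement remains true for $\alpha\le2$ but is false in general. In every sufficiently large dimension there are orders $\alpha$, including integers, for which the equation has positive bounded time-periodic solutions with $\lambda<\lambda_S(n,\alpha)$. We also find the statement that replaces it. For every $\alpha>1$ there are no nontrivial entire solutions when $1<\lambda<\lambda_S(n,\alpha-1)$, and the loss of one order is the smallest loss valid for all $n$ and $\alpha$. Universal pointwise bounds and blow-up rates follow.
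\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns nonnegative solutions of
\begin{equation}\label{eq}
(\partial_t-\Delta)^\alpha u=u^\lambda\quad\text{in }\R^n\times\R,\ n\ge1,
\end{equation}
where $\lambda>1$ and $0<\alpha<(n+2)/2$. Following Taliaferro \cite{T1,T2}, we regard $(\partial_t-\Delta)^\alpha$ as the inverse of the space-time convolution
\[
J_\alpha f:=\Phi_\alpha*f,\qquad
\Phi_\alpha(x,t):=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,\frac{e^{-|x|^2/(4t)}}{(4\pi t)^{n/2}}\,\one_{\{t>0\}}.
\]
Thus an \emph{entire solution} of \eqref{eq} is a locally bounded measurable function $u\ge0$ such that
\begin{equation}\label{Jeq}
u=J_\alpha(u^\lambda)\quad\text{at every point of }\R^n\times\R .
\end{equation}
We assume no global bound, decay, or symmetry. When $\alpha$ is an integer, every nonnegative classical solution of \eqref{eq} is an entire solution in this sense (see Lemma \ref{lemint}).

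Taliaferro \cite{T2} showed, for functions vanishing when $t<0$, that the \emph{inequality} $(\partial_t-\Delta)^\alpha u\ge u^\lambda$ is governed for every $\alpha$ by the Fujita exponent
\[
\lambda_0(n,\alpha):=\frac{n+2}{n+2-2\alpha}.
\]
The number that governs a priori bounds for the \emph{equation} is the Liouville exponent
\[
\lambda_L(n,\alpha):=\inf\{\lambda>1:\ \eqref{eq}\text{ has a nontrivial entire solution}\}.
\]
In all the cases settled so far \cite{GOX,Q1,Q2}, it equals the Sobolev exponent
\[
\lambda_S(n,\alpha):=\frac{n+2\alpha}{n-2\alpha}\quad\text{if }n>2\alpha,
\qquad \lambda_S(n,\alpha):=\infty\quad\text{if }n\le2\alpha .
\]
All these cases have $\alpha\le1$. For $\alpha>1$ we are not aware of any nonexistence theorem for general entire solutions beyond the Fujita range. We prove that
\begin{enumerate}
\item[(i)] $\lambda_L(n,\alpha)=\lambda_S(n,\alpha)$ for $1<\alpha\le2$;
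\item[(ii)] $\lambda_S(n,\alpha-1)\le\lambda_L(n,\alpha)\le\lambda_S(n,\alpha)$ for all $\alpha>1$;
\item[(iii)] for a range of large $n$ and $\alpha$, it is the \emph{lower} bound in (ii) that is asymptotically exact.
\end{enumerate}
By (iii), the elliptic Liouville theorem for \eqref{eq} does not imply the parabolic one, even when \eqref{eq} is a differential equation.

Throughout the paper we write
\[
a:=\frac{\alpha}{\lambda-1},\qquad \nu:=\frac{n+2}{2}-\alpha>0 .
\]
For $z=(x,t)$ we let $\|z\|:=\max\{|x|,|t|^{1/2}\}$. The open ball of radius $r$ about $z$ in the resulting metric is $Q_r(z)$, and $Q_r:=Q_r(0)$. Equation \eqref{Jeq} is invariant under translations and under the scaling $u\mapsto r^{2a}u(rx,r^2t)$.

\section{Statement and relevance of results}\label{sec2}

We begin with the two known results against which ours should be compared. The first describes the stationary solutions. Its nonexistence part is in \cite{L} (see also \cite{CLO}, and \cite{GS,WX} for integer $\alpha$). The explicit solution is in \cite{Lb}.

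\begin{altthm}\label{thmA}
Suppose $0<2\alpha<n$. If $1<\lambda<\lambda_S(n,\alpha)$, then
\[
u(x)=\int_{\R^n}|x-y|^{2\alpha-n}u(y)^\lambda\,dy
\]
has no positive continuous solution. If $\lambda=\lambda_S(n,\alpha)$, then a positive multiple of $(1+|x|^2)^{\alpha-n/2}$ is a solution.
\end{altthm}

In particular, $\lambda_L(n,\alpha)\le\lambda_S(n,\alpha)$.

\begin{altthm}[Quittner \cite{Q1}; Guo, Ouyang, and Xie \cite{GOX}]\label{thmB}
Suppose that either $\alpha=1$, or $0<\alpha<1$ and $n\ge2$. If $1<\lambda<\lambda_S(n,\alpha)$, then every nonnegative classical solution of \eqref{eq} vanishes identically.
\end{altthm}

Related results for $\alpha<1$ can be found in \cite{FP,Q2,SWWY}.

\subsection{Nonexistence of entire solutions}

\begin{thm}\label{thm1}
Suppose $1<\alpha<(n+2)/2$ and either
\begin{enumerate}
\item[(i)] $1<\lambda<\lambda_S(n,\alpha-1)=\dfrac{n-2+2\alpha}{n+2-2\alpha}$, or
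\item[(ii)] $\alpha\le2$ and $1<\lambda<\lambda_S(n,\alpha)$.
\end{enumerate}
Then the only entire solution of \eqref{eq} is $u\equiv0$.
\end{thm}

Part (ii) is optimal by Theorem \ref{thmA}. Since $\lambda_S(n,\alpha-1)>\lambda_0(n,\alpha)$ exactly when $\alpha>2$, Theorem \ref{thm1} goes beyond the Fujita exponent for every $\alpha>1$.

The proof of (ii) follows the level set iteration of \cite{GOX}. The extension problem used there is replaced with a Fourier multiplier, which is nonnegative only when $\alpha\le2$. The proof of (i) uses no energy. It rests on a differential Harnack inequality of Li--Yau type \cite{LY} for the integral equation \eqref{Jeq}. For $\alpha=1$, inequalities of this type were used to exclude entire solutions in \cite{CCM}.

\subsection{Entire solutions below the Sobolev exponent}

Our main result shows that the gap between parts (i) and (ii) of Theorem \ref{thm1} is real.

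\begin{thm}\label{thm2}
There are absolute constants $\nu_0,c_0>0$ with the following property. Suppose $\nu=\frac{n+2}2-\alpha$ satisfies
\begin{equation}\label{range}
\nu_0\le\nu\le n^{1/7}.
\end{equation}
Then there is a number $\lambda_*$ with
\begin{equation}\label{window}
0\le\frac{\lambda_*-\lambda_S(n,\alpha-1)}{\lambda_S(n,\alpha)-\lambda_S(n,\alpha-1)}
\le\nu\left(e^{-c_0\nu}+n^{-1/6}\right)<1
\end{equation}
such that, for every $\lambda\in[\lambda_*,\lambda_S(n,\alpha)]$, equation \eqref{eq} has a positive continuous entire solution $u$. This solution is radial in $x$, and $(1+|x|)^{2a}u$ is bounded on $\R^n\times\R$. When $\lambda=\lambda_*$, it is periodic and nonconstant in $t$.
\end{thm}

By Theorem \ref{thm1}, the estimate \eqref{window} also holds with $\lambda_L(n,\alpha)$ in place of $\lambda_*$. Under \eqref{range}, the upper bound in \eqref{window} is at most $\nu e^{-c_0\nu}+\nu^{-1/6}$, which tends to $0$ as $\nu\to\infty$. On the other hand, for $0\le s<1$,
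\[
\frac{\lambda_S(n,\alpha-s)-\lambda_S(n,\alpha-1)}{\lambda_S(n,\alpha)-\lambda_S(n,\alpha-1)}
=(1-s)\frac{\nu-1}{\nu-1+s}\ge\frac{1-s}{2}.
\]
Choosing $\nu$ large and such that $\alpha$ is an integer, we obtain the following corollary.

\begin{cor}\label{cor1}
Let $0\le s<1$. For every sufficiently large $n$ there are an integer $m\in(1,n/2)$ and an exponent $\lambda\in(1,\lambda_S(n,m-s))$ such that $(\partial_t-\Delta)^mu=u^\lambda$ has a smooth, positive, bounded, time-periodic solution in $\R^n\times\R$. Hence $\alpha-1$ cannot be replaced with $\alpha-s$ in Theorem \ref{thm1}(i).
\end{cor}

\begin{rem}
For the solution $u$ in Corollary \ref{cor1}, the functions $u_j=J_j(u^\lambda)$, $1\le j\le m$, are bounded by \eqref{far} below. They form a positive periodic solution of
\[
(\partial_t-\Delta)u_1=u_m^\lambda,\qquad(\partial_t-\Delta)u_j=u_{j-1}\quad(2\le j\le m).
\]
This system is cooperative and scale invariant, and it has equal diffusion coefficients. By Lemma \ref{lemint} and Theorem \ref{thmA}, it has no positive steady state.
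\end{rem}

\begin{rem}
The following heuristic explains Theorem \ref{thm2}. When $n$ and $\lambda$ are large, the mass of $u^\lambda$ lies near the points where $|x|^{2a}u$ is largest. A steady source on the sphere $|x|=1$ has a potential nearly proportional to $(1+|x|^2)^{1-\nu}$. It reproduces itself when $2a=\nu-1$, which is the Sobolev exponent. Suppose instead that the source acts for one instant. Then the maximum over $t$ of its potential is nearly proportional to $(1+|x|^2)^{-\nu}$. Such a pulse triggers a later pulse on the same sphere when $2a=\nu$, and this corresponds to a smaller $\lambda$.
\end{rem}

Our results do not determine $\lambda_L(n,\alpha)$ exactly when $\alpha>2$, and the orders in Theorem \ref{thm2} are large. This leaves the following problem.
\medskip

\noindent{\bf Open question}. What is the infimum of those $\alpha$ for which $\lambda_L(n,\alpha)<\lambda_S(n,\alpha)$ in some dimension $n$?

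\subsection{Pointwise bounds and the exact problem}

\begin{thm}\label{thm3}
Suppose $\alpha$ and $\lambda$ are as in Theorem \ref{thm1}. Let $\Omega\subset\R^n\times\R$ be open, let $f\ge0$ be measurable on $\R^n\times\R$, and let $u=J_\alpha f$. If $u$ is locally bounded in $\Omega$ and $f=u^\lambda$ in $\Omega$, then
\begin{equation}\label{univ}
u(z)\le C(n,\alpha,\lambda)\Big(\inf_{\zeta\notin\Omega}\|z-\zeta\|\Big)^{-2a}\quad\text{for }z\in\Omega .
\end{equation}
\end{thm}

For $\Omega=\R^n\times(0,T)$ this gives the blow-up estimate
\[
u(x,t)\le C\left(t^{-\frac{\alpha}{\lambda-1}}+(T-t)^{-\frac{\alpha}{\lambda-1}}\right).
\]
The \emph{exact problem} of \cite{T2} is \eqref{eq} with $u=0$ for $t<0$. By Theorem \ref{thm3}, those of its nonnegative solutions that are locally bounded for $t>0$ satisfy $u\le Ct^{-\alpha/(\lambda-1)}$. This is the rate of the self-similar approximate solutions constructed in \cite{T2}. In contrast, rescaling the solutions in Theorem \ref{thm2} shows that \eqref{univ} fails for every $\lambda\in[\lambda_*,\lambda_S(n,\alpha)]$.

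\section{$J_\alpha$ versions of the problem}\label{sec3}

In this section we relate \eqref{Jeq} to the differential equation, and we rewrite it for radial functions. Fix $\phi\in C_0^\infty(Q_2)$ with $0\le\phi\le1$ and $\phi=1$ in $Q_1$. Let $\phi_R(x,t):=\phi(x/R,t/R^2)$. The next lemma is a parabolic analogue of a representation in \cite{CDM}.

\begin{lem}\label{lemint}
If $\alpha=m$ is an integer, then every nonnegative continuous distributional solution of \eqref{eq} satisfies \eqref{Jeq}.
\end{lem}

\begin{proof}
Test the equation with $\phi_R^k$, where $k\ge2m\lambda/(\lambda-1)$ is an integer. This gives $\int u^\lambda\phi_R^k\le CR^{-2m}\int u\phi_R^{k/\lambda}$. By H\"older's inequality, the mean of $u$ over $Q_R$ is $O(R^{-2a})$.

Next, $(\partial_t-\Delta)^m(\phi_R\Phi_m)=\delta_0+\psi_R$, where $\psi_R\in C_0^\infty(Q_{2R})$ and $|\psi_R|\le CR^{-n-2}$. Hence $(\phi_R\Phi_m)*u^\lambda=u+\psi_R*u$. Now let $R\to\infty$.
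\end{proof}

Conversely, for integer $\alpha$, a positive continuous solution of \eqref{Jeq} solves \eqref{eq} in the sense of distributions by Fubini's theorem. It is then smooth by parabolic regularity.

To treat radial functions, let $\HH:=\{X=(\rho,t):\rho>0\}$, with the group law
\[
(\rho,t)(\rho',t'):=(\rho\rho',\,t+\rho t').
\]
The identity is $O:=(1,0)$, and $dA:=\rho^{-2}d\rho\,dt$ is a left invariant measure. Suppose $\sigma:=a/\nu\in(0,1)$. For $X=(\rho,t)$, $X'=(\rho',t')$, $\tau=t-t'$, and $|\omega|<1$, let
\begin{equation}\label{kappa}
\kappa_\omega(X,X'):=\frac e\tau\Big(\frac{\rho}{2\sigma}\Big)^{\sigma}\Big(\frac{\rho'}{2-2\sigma}\Big)^{1-\sigma}
\exp\Big(-\frac{\rho+\rho'-2\omega\sqrt{\rho\rho'}}{2\tau}\Big)\one_{\{\tau>0\}}.
\end{equation}
Let $\pi_n$ be the distribution of one coordinate of a uniformly distributed point of $S^{n-1}$. Define
\[
K(X,X'):=\int\kappa_\omega(X,X')^\nu\,d\pi_n(\omega),\qquad
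K\psi(X):=\int_\HH K(X,X')\psi(X')\,dA(X').
\]
The kernels $\kappa_\omega$ and $K$ do not change when $X$ and $X'$ are multiplied on the left by the same element of $\HH$.

Put $\rho=|x|^2/(2\nu)$ and $\rho'=|x'|^2/(2\nu)$, and let $\omega$ be the cosine of the angle between $x$ and $x'$. Then, up to constant factors,
\[
\Phi_\alpha(x-x',\tau)=\rho^{-a}\rho'^{\,a-\nu}\kappa_\omega^\nu
\qquad\text{and}\qquad
\rho'^{\,-a\lambda}\,dx'dt'=\rho'^{\,\nu-a}\,dA(X')\,d\pi_n(\omega).
\]
Consequently, if $\Lambda>0$ and $w\ge0$ solves
\begin{equation}\label{weq}
w=\Lambda K(w^\lambda)\quad\text{in }\HH,
\end{equation}
then, for a suitable constant $A_0>0$, the function
\begin{equation}\label{uw}
u(x,t)=A_0\,\rho^{-a}w(\rho,t)
\end{equation}
satisfies \eqref{Jeq} wherever $x\ne0$. We define $u(0,t)$ by \eqref{Jeq}. By Fatou's lemma, this does not increase $\sup u$.

\section{Preliminary results}\label{sec4}

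\subsection{Local estimates}

In this subsection and in Section \ref{sec5}, positive constants $c$ and $C$ depend only on $n$, $\alpha$, and $\lambda$. By homogeneity, for each fixed $p\ge0$,
\begin{equation}\label{ker}
\Phi_\alpha(\zeta)\left(\tau^{-1}+|\xi|^2\tau^{-2}\right)^p\le C_p\|\zeta\|^{2\alpha-2p-n-2}
\quad\text{for }\zeta=(\xi,\tau),\ \tau>0 .
\end{equation}

\begin{lem}\label{lemtail}
Suppose $f\ge0$ and $u=J_\alpha f$. If $u<\infty$ and $f\ge u^\lambda$ in $Q_{2r}(z)$, then
\begin{equation}\label{tail}
\int_{Q_r(z)}f\le Cr^{n+2-2a\lambda}\quad\text{and}\quad
\int_{\|\zeta\|\ge r}\Phi_\alpha(\zeta)f(z-\zeta)\,d\zeta\le Cr^{-2a}.
\end{equation}
\end{lem}

\begin{proof}
We can assume $z=0$ and $r=1$. Let $m_j$ be the infimum of $u$ over $\{|x|<1,\ \frac52-2^{-j-1}<t<3\}$. The definition of $J_\alpha$ gives $m_{j+1}\ge c2^{-j\alpha}m_j^\lambda$. If $cm_0^{\lambda-1}\ge2^a$, then $m_j\ge2^{ja}m_0$ by induction, which contradicts $u(0,11/4)<\infty$. Hence $u(z_1)\le C$ at some point $z_1=(x_1,t_1)$ with $|x_1|<1$ and $2<t_1<3$.

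The first estimate follows because $\Phi_\alpha(z_1+\zeta)\ge c$ for $\|\zeta\|<1$. The second follows from
\[
\Phi_\alpha(z_1+\zeta)\ge c\,\Phi_\alpha(\zeta)\quad\text{for }\zeta=(\xi,\tau),\ \|\zeta\|\ge1 .
\]
For $\tau\ge1$, this holds because $|\xi+x_1|^2/(\tau+t_1)\le|\xi|^2/\tau+|x_1|^2/t_1$. For $0<\tau<1\le|\xi|$, it holds because $\Phi_\alpha(\zeta)\le Ce^{-|\xi|^2/6}$ and $\Phi_\alpha(z_1+\zeta)\ge ce^{-|\xi+x_1|^2/8}$.
\end{proof}

Summing the first estimate in \eqref{tail} over dyadic shells, we see that every entire solution satisfies
\begin{equation}\label{far}
\int_{\|\zeta\|\ge r}\|\zeta\|^{s-n-2}u(z-\zeta)^\lambda\,d\zeta\le C_s\,r^{s-2a\lambda}
\quad\text{for }s<2a\lambda=2\alpha+2a .
\end{equation}

\begin{lem}\label{lemcpt}
Suppose $f_k\ge0$ and $u_k=J_\alpha f_k$. Suppose also that $f_k=u_k^\lambda$ and $u_k\le M$ in $Q_k$, where $M$ is independent of $k$. Then a subsequence of $u_k$ converges locally uniformly to a bounded continuous entire solution.
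\end{lem}

\begin{proof}
Fix $r>0$ and a compact set. By \eqref{tail}, for large $k$ we have on this set
\[
0\le u_k-(\Phi_\alpha\one_{Q_r})*u_k^\lambda\le Cr^{-2a}.
\]
The convolutions are uniformly bounded and equicontinuous, because $\Phi_\alpha\one_{Q_r}\in L^1$. A diagonal argument therefore gives a subsequence of $u_k$ that converges locally uniformly to a continuous function. Letting $k\to\infty$ and then $r\to\infty$, we obtain \eqref{Jeq}.
\end{proof}

\begin{rem}\label{rempos}
By Lemma \ref{lemcpt}, a bounded entire solution $u$ is continuous. If $u(x_0,t_0)=0$, then \eqref{Jeq} gives $u=0$ for $t\le t_0$, and Gronwall's inequality gives $u\equiv0$. Thus nontrivial bounded entire solutions are positive.
\end{rem}

The next two lemmas are the doubling argument of Pol\'a\v cik, Quittner, and Souplet \cite{PQS}. We write $\varrho(z):=u(z)^{-1/(2a)}$.

\begin{lem}\label{lemdbl}
Suppose $L>0$, $u(z)>0$, and $u$ is bounded in $Q_{2L\varrho(z)}(z)$. Then there is a point $z'$ such that $\varrho(z')\le\varrho(z)$,
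\[
Q_{2L\varrho(z')}(z')\subset Q_{2L\varrho(z)}(z),\qquad\text{and}\qquad u\le4^au(z')\ \text{ in }Q_{L\varrho(z')}(z').
\]
\end{lem}

\begin{proof}
Start with $z'=z$. If the last inequality fails at some point, replace $z'$ with that point. This divides $\varrho(z')$ by more than $2$, so the inclusion is preserved. The process stops because $u$ is bounded.
\end{proof}

\begin{lem}\label{lemred}
If \eqref{eq} has no nontrivial bounded entire solution, then the conclusion of Theorem \ref{thm3} holds. In particular, \eqref{eq} has no nontrivial entire solution at all.
\end{lem}

\begin{proof}
Otherwise there are $u_k$, $\Omega_k$, and $z_k$ such that $u_k(z_k)>0$ and the closure of $Q_{2k\varrho_k(z_k)}(z_k)$ lies in $\Omega_k$. Apply Lemma \ref{lemdbl} with $L=k$, and then translate and rescale. We obtain functions as in Lemma \ref{lemcpt} with $M=4^a$ and $u_k(0)=1$. Their limit is a nontrivial bounded entire solution. For the last assertion, take $\Omega=Q_R$ and let $R\to\infty$.
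\end{proof}

\subsection{The radial kernel}\label{sec42}

In this subsection and in Section \ref{sec6} we assume \eqref{range}, with $\nu_0$ large, and
\begin{equation}\label{sigma}
\lambda=1+\frac{\alpha}{\sigma\nu},\qquad\frac13\le\sigma\le\frac23 .
\end{equation}
Then $a=\sigma\nu<\lambda$ and $n/(2\nu)\le\lambda-1\le n-1$. Here $c$, $C$, and the constants in $O(\cdot)$ are \emph{absolute}. Constants $C'$ may depend on anything that has been fixed.

Let
\[
m(X,X'):=\frac{\rho^\sigma\rho'^{\,1-\sigma}}{\rho+\rho'+|t-t'|},\qquad
M(X,X'):=\frac{(\rho\rho')^2}{(\rho+\rho'+|t-t'|)^4}.
\]
These functions are left invariant, and $m^6\le M$. Reducing to the case $X=O$, we find that
\begin{equation}\label{Mint}
\int_\HH M(X,X')\,dA(X')\le C,\qquad\int_\HH M(X,X')\,\rho'\,dA(X')\le C\rho .
\end{equation}
With $\ell(s):=se^{1-s}\le1$, we have for $\tau>0$
\begin{equation}\label{k0}
\kappa_0=\ell\Big(\frac{\rho}{2\sigma\tau}\Big)^\sigma\,\ell\Big(\frac{\rho'}{2(1-\sigma)\tau}\Big)^{1-\sigma}\le1 .
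\end{equation}

\begin{lem}\label{lemK}
The kernel $K$ is continuous in $(\sigma,X,X')$, and
\[
\kappa_0^6\le CM,\qquad|K-\kappa_0^\nu|\le C\nu n^{-1/2}M,\qquad K\le CM,\qquad K\le C'm^\nu .
\]
\end{lem}

\begin{proof}
Let $\tau>0$, $b=1-|\omega|$, and $s=(\rho+\rho')/\tau$. The exponential in \eqref{kappa} is at most $e^{-bs/2}$. Using \eqref{k0} with $\tau/b$ in place of $\tau$, we get $\kappa_\omega\le1/b$. Also
\[
(1+s)\kappa_\omega\le Cm(1+s)^2e^{-bs/2}\le Cb^{-2}m .
\]
Hence $|\partial_\omega\kappa_\omega^\nu|\le\nu s\kappa_\omega^\nu\le C\nu b^{-\nu-6}M$, and so
\[
|\kappa_\omega^\nu-\kappa_0^\nu|\le C\nu|\omega|\,b^{-2\nu}M .
\]
The density of $\pi_n$ is at most $C\sqrt n\,(1-\omega^2)^{(n-3)/2}$, and $b^{-1}=(1+|\omega|)/(1-\omega^2)$. Since $\nu^2\le n$, it follows that
\[
b^{-2\nu}d\pi_n\le C\sqrt n\,e^{2\nu|\omega|-n\omega^2/4}\,d\omega\le C\sqrt n\,e^{-n\omega^2/8}\,d\omega .
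\]
Integrating in $\omega$ gives the estimates. Continuity follows by dominated convergence.
\end{proof}

\begin{lem}\label{lembd}
There is an absolute constant $c_*>0$ with the following property. Let $t_1\le\infty$, and let $w\ge0$ be a bounded solution of \eqref{weq}. If $\Lambda w^{\lambda-1}\le c_*$ in $\{\rho<1/2,\ t<t_1\}$, then $\rho^{-a}w$ is bounded in $\{t<t_1\}$.
\end{lem}

\begin{proof}
Since $K(X,X')=0$ for $t'\ge t$, we may work in $\{t<t_1\}$. There $\Lambda w^\lambda\le c_*w+C'\rho$. By \eqref{Mint} and Lemma \ref{lemK}, we can choose $c_*$ so that $c_*K1\le1/2$ and $c_*K\rho\le\rho/2$. Iterating the inequality $w\le c_*Kw+C'\rho$ then gives $w\le C'\min\{1,\rho\}$. Finally, $\int_\R m^\nu\,dt'\le C'\rho^a\rho'^{\,1-a}$, so
\[
\rho^{-a}w\le C'\int_0^\infty\rho'^{\,-a-1}\min\{1,\rho'\}^\lambda\,d\rho' .
\]
The integral is finite because $0<a<\lambda$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}\label{sec5}

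By Lemma \ref{lemred}, Remark \ref{rempos}, and scaling, both theorems follow from Theorems \ref{thm51} and \ref{thm52} below.

In their proofs, $u$ denotes an entire solution with $0<u\le1$, and $f:=u^\lambda$. Since $\alpha>1$, the derivatives $\partial_t\Phi_\alpha$, $\nabla\Phi_\alpha$, and $\Delta\Phi_\alpha$ are locally integrable. By \eqref{ker} and \eqref{far}, $u$ is therefore $C^1$, with $u_t=\partial_t\Phi_\alpha*f$ and $\nabla u=\nabla\Phi_\alpha*f$.

\begin{thm}\label{thm51}
If $\alpha>1$ and $1<\lambda<\lambda_S(n,\alpha-1)$, then \eqref{eq} has no entire solution with $0<u\le1$.
\end{thm}

\begin{proof}
Suppose $u$ is such a solution. Let $v=\log u$ and $\theta=1/\lambda$. We will prove the Harnack inequality
\begin{equation}\label{LY}
W:=|\nabla v|^2-(1+\theta)v_t\le0\quad\text{in }\R^n\times\R .
\end{equation}

For fixed $z$, let $E$ denote the mean over $\zeta=(\xi,\tau)$ with respect to the probability measure
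\[
u(z)^{-1}\Phi_\alpha(\zeta)f(z-\zeta)\,d\zeta .
\]
In this proof, a prime means that a function is evaluated at $z-\zeta$ instead of $z$. Let
\[
N:=-\frac{\xi}{2\tau},\qquad h(z):=E[1/\tau].
\]
The quotients of $\nabla\Phi_\alpha$, $\partial_t\Phi_\alpha$, and $\Delta\Phi_\alpha$ by $\Phi_\alpha$ are $N$, $|N|^2-\nu/\tau$, and $|N|^2-n/(2\tau)$, respectively. Hence
\begin{equation}\label{id1}
\nabla v=E[N],\qquad v_t=E[|N|^2]-\nu h ,
\end{equation}
and so
\begin{equation}\label{easy}
|\nabla v|^2\le v_t+\nu h .
\end{equation}

\emph{Step 1: $h$ is bounded.} Since $t^{\alpha-1}$ is increasing, the semigroup property of the heat kernel gives $e^{\tau\Delta}u(\cdot,t-\tau)\le u(\cdot,t)$ for $\tau>0$. Since $f\le u$, we obtain
\[
hu\le u+\int_0^1\frac{\tau^{\alpha-2}}{\Gamma(\alpha)}\,e^{\tau\Delta}u(\cdot,t-\tau)\,d\tau\le Cu .
\]
Thus, by \eqref{easy},
\begin{equation}\label{Wh}
W\le2\nu h\le C .
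\end{equation}

\emph{Step 2: integration by parts.} Fix $p\in(1,\alpha)$. Jensen's inequality, \eqref{ker}, and \eqref{far} give
\[
|v_t|^p\le E\left[\left||N|^2-\nu/\tau\right|^p\right]\le C/u .
\]
With \eqref{easy}, this yields $f\,(|v_t|+|\nabla v|^2)\le Cu^{\lambda-1/p}$. By \eqref{tail} and H\"older's inequality, the mean of $u^{\lambda-1/p}$ over $Q_r(z)$ is at most $Cr^{-2a(\lambda-1/p)}$. Since $2a(\lambda-1/p)>2\alpha$, summing over dyadic shells shows that
\[
E\left[|v_t'|+|\nabla v'|^2\right]<\infty .
\]

We may therefore move one derivative onto $f$ in each of $\nabla\Phi_\alpha*f$, $\partial_t\Phi_\alpha*f$, and $\Delta\Phi_\alpha*f$. Indeed, all the resulting integrals converge absolutely. If the cutoff $\phi_R$ is inserted, the terms containing its derivatives are $O(1/R)$. Using $n/2-\nu=\alpha-1$, we obtain
\begin{equation}\label{id2}
E[\nabla v']=\theta\nabla v,\qquad E[v_t']=\theta v_t,\qquad
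E[N\cdot\nabla v']=\theta\big(v_t-(\alpha-1)h\big).
\end{equation}

\emph{Step 3: the maximum principle.} We combine the two representations of $\nabla v$, as in Blachman's proof of the Fisher information inequality \cite{B}. By \eqref{id1} and \eqref{id2}, $\nabla v=E[(1-\theta)N+\nabla v']$. Jensen's inequality gives
\begin{align*}
|\nabla v|^2&\le(1-\theta)^2(v_t+\nu h)+2\theta(1-\theta)\big(v_t-(\alpha-1)h\big)+E[|\nabla v'|^2]\\
&=(1-\theta^2)v_t-kh+E[|\nabla v'|^2],
\end{align*}
where
\[
k:=\theta(1-\theta)\big(2(\alpha-1)-(\lambda-1)\nu\big).
\]
Since $\lambda_S(n,\alpha-1)=1+2(\alpha-1)/\nu$, our hypothesis says precisely that $k>0$. Using $E[v_t']=\theta v_t$ and \eqref{Wh}, we get
\[
\sup W\ge E[W']\ge W+kh\ge\Big(1+\frac{k}{2\nu}\Big)W
\]
at every point. As $\sup W$ is finite, this proves \eqref{LY}.

Finally, \eqref{LY} gives $v_t\ge|\nabla v|^2/2$. Integrating along the segment from $(0,0)$ to $(x,t)$, with $t>0$, we obtain $v(x,t)\ge v(0,0)-|x|^2/(2t)$. Hence $u\ge e^{-1/2}u(0,0)$ in $\{|x|^2<t\}$. This contradicts the first estimate in \eqref{tail} when $r$ is large.
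\end{proof}

\begin{thm}\label{thm52}
If $1<\alpha\le2$ and $1<\lambda<\lambda_S(n,\alpha)$, then \eqref{eq} has no entire solution with $0<u\le1$.
\end{thm}

\begin{proof}
The condition $\lambda<\lambda_S(n,\alpha)$ means that $\beta:=2a(\lambda+1)>n$. Suppose $u$ is such a solution, and let
\[
g_R:=\phi_Rf,\qquad D(R):=\int g_R\,(\partial_t\Phi_\alpha*g_R),\qquad
r(z):=\inf_\zeta\max\{\|z-\zeta\|,\varrho(\zeta)\}.
\]
The function $r$ is finite and continuous, and $r\ge1$. Moreover $u\le r(z)^{-2a}$ in $Q_{r(z)}(z)$.

\emph{Step 1: an upper bound for $D$.} We have
\[
D(R)=\int\phi_R^2fu_t+\iint g_R(z)\,\partial_t\Phi_\alpha(z-\zeta)\big(\phi_R(\zeta)-\phi_R(z)\big)f(\zeta)\,d\zeta\,dz .
\]
In the first term, write $fu_t=(u^{\lambda+1})_t/(\lambda+1)$ and integrate by parts. In the second, use $|\phi_R(\zeta)-\phi_R(z)|\le C\|z-\zeta\|/R$ and \eqref{ker}, together with
\[
\int\|z-\zeta\|^{2\alpha-n-3}f(\zeta)\,d\zeta\le Cr(z)^{-2a-1}.
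\]
The last bound follows from the definition of $r$ inside $Q_{r(z)}(z)$, and from \eqref{far} outside. We obtain
\begin{equation}\label{Dup}
D(R)\le C\int_{Q_{2R}}\left(R^{-2}r^{-\beta}+R^{-1}r^{-\beta-1}\right)dz .
\end{equation}

\emph{Step 2: a lower bound for $D$.} Let $(y,\omega)$ be the Fourier variables, and write $|y|^2+i\omega=be^{i\vartheta}$ with $b>0$ and $|\vartheta|\le\pi/2$. For $\eta>0$, the function $\partial_t(e^{-\eta t}\Phi_\alpha)$ is integrable. Its Fourier transform $i\omega(\eta+|y|^2+i\omega)^{-\alpha}$ has nonnegative real part, because $\alpha\le2$. As $\eta\to0$, this real part tends to
\[
b^{1-\alpha}\sin\vartheta\,\sin\alpha\vartheta\ge b^{1-\alpha}\sin^2\vartheta\,\cos\vartheta=\omega^2|y|^2b^{-\alpha-2}.
\]
Here we used $\sin(\alpha|\vartheta|)\ge\frac\alpha2\sin(2|\vartheta|)$, which holds by concavity.

Fix $\chi\in C_0^\infty(Q_1)$ with integral $1$, and let $\chi_s(x,t):=s^{-n-2}\chi(x/s,t/s^2)$. Then $\int_0^\infty s^{2\alpha+3}|\hat\chi_s|^2\,ds\le Cb^{-\alpha-2}$. Hence Plancherel's theorem and Fatou's lemma give
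\begin{equation}\label{Dlow}
D(R)\ge c\int_0^\infty\!\!\int s^{2\alpha+3}\,|\partial_t\nabla(\chi_s*g_R)|^2\,dz\,ds .
\end{equation}

\emph{Step 3: each peak contributes to $D$.} We claim that there is $L\ge1$ such that every entire solution $U$ with $U(0)=1$ and $U\le4^a$ in $Q_L$ satisfies
\begin{equation}\label{peak}
\int_0^L\!\!\int_{Q_L}s^{2\alpha+3}\,|\partial_t\nabla(\chi_s*U^\lambda)|^2\,dz\,ds\ge1/L .
\end{equation}
If not, Lemma \ref{lemcpt} and Fatou's lemma give a positive bounded entire solution $U$ with $\partial_t\nabla(U^\lambda)=0$. Thus $U^\lambda=F(x)+G(t)$. We can assume $\inf F=0$, and then $G\ge0$.

If $G\not\equiv0$, then $U\ge J_\alpha G\to\infty$ as $t\to\infty$, because $\alpha>1$. So $U$ is independent of $t$. Now $\int_0^\infty\Phi_\alpha(x,t)\,dt$ is infinite if $n\le2\alpha$, and it is a multiple of $|x|^{2\alpha-n}$ if $n>2\alpha$. The first case contradicts the finiteness of $U$, and the second contradicts Theorem \ref{thmA}. This proves the claim.

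\emph{Step 4: level sets.} Let $0<\rho\le R/(3L)$. Choose a maximal $6L\rho$-separated set $z_1,\dots,z_I$ in $\{z\in Q_{2R}:r(z)<\rho\}$. Each $Q_\rho(z_i)$ contains a point where $\varrho<\rho$. Lemma \ref{lemdbl} then gives points $z_i'$, with $\rho_i:=\varrho(z_i')<\rho$, such that
\[
Q_{2L\rho_i}(z_i')\subset Q_{3L\rho}(z_i)\quad\text{and}\quad u\le4^au(z_i')\ \text{ in }Q_{L\rho_i}(z_i').
\]
The sets $Q_{3L\rho}(z_i)$ are disjoint, and $g_{4R}=f$ in them. Rescaling \eqref{peak} and using \eqref{Dlow} and $\beta>n$, we get
\[
D(4R)\ge c\sum_i\rho_i^{n-\beta}\ge cI\rho^{n-\beta}.
\]
Therefore
\begin{equation}\label{level}
|\{z\in Q_{2R}:r(z)<\rho\}|\le CI\rho^{n+2}\le C\rho^{\beta+2}D(4R).
\end{equation}

Let $0<\delta\le1/(3L)$. Split the integral in \eqref{Dup} into the part where $r\ge\delta R$ and dyadic level sets of $r$ below $\delta R$. By \eqref{level},
\[
D(R)\le C_\delta R^{n-\beta}+C\delta D(4R).
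\]
Choose $\delta$ so that $C\delta\le4^{-n-2}$. By \eqref{Dup}, $D(R)\le CR^{n+1}$ for $R\ge1$, so iteration gives $D(R)\le CR^{n-\beta}$. Letting $R\to\infty$ in \eqref{level}, we see that the open set $\{r<\rho\}$ is empty for every $\rho$. This is impossible, because $r$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

We keep the notation and conventions of Section \ref{sec42}. We first construct solutions of \eqref{weq} that are invariant under left multiplication by some $\gamma=(q,-T)\in\HH$. When $q=1$, such a solution is periodic in $t$. When $q>1$, it will serve as a barrier.

Below, $|\cdot|$ is the Euclidean norm of $\R^2\supset\HH$. Let
\[
g:=\Big(\frac{1-\sigma}{\sigma},-\frac1{2\sigma}\Big),\qquad F(X):=\kappa_0(X,g).
\]
By \eqref{k0},
\[
F(\rho,t)=\ell\Big(\frac{\rho}{1+2\sigma t}\Big)^\sigma\,\ell\Big(\frac1{1+2\sigma t}\Big)^{1-\sigma}
\quad\text{if }1+2\sigma t>0,
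\]
and $F=0$ otherwise. The function $\log\ell$ is concave, and it has a nondegenerate maximum at $1$. Hence
\begin{align}
F(X)&\le\exp\big(-c\min\{|X-O|,1\}^2\big)&&\text{for }X\in\HH,\label{F1}\\
\log F(X)&=-P(X-O)+O(|X-O|^3)&&\text{for }X\text{ near }O,\label{F2}
\end{align}
where
\[
P(s_1,s_2)=\tfrac\sigma2(s_1-2\sigma s_2)^2+2(1-\sigma)\sigma^2s_2^2 .
\]
The form $P$ is positive definite, uniformly in $\sigma$.

Fix an absolute constant $c_0>0$ such that $F(X)\le e^{-3c_0}$ whenever $|X-O|\ge1/20$. Let
\[
\eps:=e^{-c_0\nu}+n^{-1/6}.
\]
By \eqref{range}, we can make $\nu\eps$ as small as we wish by increasing $\nu_0$. We do so without further comment. Let $B$ and $B_0$ be the closed discs about $O$ of radii $\eps$ and $1/10$.

Let $\mathcal C$ be the set of pairs $(\mu,\psi)$, where $\mu$ is a probability measure on $B$ and $\psi\in L^\infty(\HH)$ satisfies $0\le\psi\le\eps^3$. With the weak$^*$ topologies, $\mathcal C$ is convex, compact, and metrizable. Given $\sigma$ and $(\mu,\psi)\in\mathcal C$, let $\bar Y=(\bar\rho,\bar t)\in B$ be the barycenter of $\mu$, and define
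\begin{gather}
\gamma=(q,-T):=g\bar Y^{-1},\qquad\mathcal B:=\bigcup_{j\in\mathbb Z}\gamma^jB,\notag\\
w(X):=\sum_{j\in\mathbb Z}\int_BK(X,\gamma^jY)\,d\mu(Y)+K\psi(X).\label{wdef}
\end{gather}
Thus
\begin{equation}\label{q}
q=\frac{1-\sigma}{\sigma\bar\rho},\qquad|\bar\rho-1|\le\eps .
\end{equation}

Since $0.4\le q\le2.1$ and $T\ge0.7$, every point of $\gamma B_0$ has a smaller $t$-coordinate than every point of $B_0$. Left multiplication preserves the order of times. Hence the same is true of $\gamma^{j+1}B_0$ and $\gamma^jB_0$ for every $j$, and these sets are pairwise disjoint. The function $M(X,\cdot)$ varies by a bounded factor on each of them. So \eqref{Mint} gives
\begin{equation}\label{Msum}
\sum_j\sup_{Y\in B}M(X,\gamma^jY)\le C\sum_j\int_{\gamma^jB_0}M(X,X')\,dA(X')\le C .
\end{equation}
In particular, $0\le w\le C$.

\begin{lem}\label{lemprof}
There is an absolute constant $c_1>0$ such that the following holds with $\delta:=c_1\nu\eps^2$. For each $\sigma$ and $(\mu,\psi)\in\mathcal C$ there is $h\in[1/2,1]$ such that
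\begin{equation}\label{out}
w\le h-\delta\quad\text{in }\HH\setminus\mathcal B,
\end{equation}
and such that $\Lambda:=\left(\int_Bw^\lambda\,dA\right)^{-1}$ satisfies
\begin{equation}\label{small}
\lambda\Lambda h^{\lambda-1}\le\eps^3 .
\end{equation}
\end{lem}

\begin{proof}
For $Y\in B$ let $Z=Z(Y):=\gamma Yg^{-1}$. This is an affine function of $Y$. By the choice of $\gamma$,
\begin{equation}\label{bary}
\int_BZ\,d\mu=O\qquad\text{and}\qquad|Z-O|\le C\eps .
\end{equation}
If $\rho_Z$ denotes the first coordinate of $Z$, then
\[
Z^{-1}X-O=\frac{X-Z}{\rho_Z}\qquad\text{and}\qquad\kappa_0(X,\gamma^{j+1}Y)=F(Z^{-1}\gamma^{-j}X).
\]
Consequently, if $X\notin\gamma^jB_0$, then $\kappa_0(X,\gamma^{j+1}Y)\le e^{-3c_0}$. By Lemma \ref{lemK}, at such pairs of points we have $\kappa_0^\nu\le CM\kappa_0^{\nu-6}\le C\eps^3M$. Since also $n^{-1/2}\le\eps^3$, it follows from Lemma \ref{lemK} and \eqref{Msum} that
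\begin{equation}\label{wG}
w(X)=\sum_j\one_{\gamma^jB_0}(X)\,G(\gamma^{-j}X)+O(\nu\eps^3),\qquad
G(X):=\int_BF(Z^{-1}X)^\nu\,d\mu(Y).
\end{equation}

By \eqref{F2}, $1-C\nu\eps^2\le G(O)\le1$. Hence, by \eqref{F1}, there is an absolute constant $L>1$ such that
\[
G(X)\le G(O)-\nu\eps^2\quad\text{for }|X-O|\ge L\eps .
\]
For $|X-O|\le L\eps$, it follows from \eqref{F2} and $\nu\eps\le1$ that
\[
F(Z^{-1}X)^\nu=1-\nu P(X-Z)+O(\nu\eps^3).
\]
When we integrate this with respect to $\mu$, the cross term vanishes by \eqref{bary}. Thus
\[
G(X)=G(O)-\nu P(X-O)+O(\nu\eps^3)\quad\text{for }|X-O|\le L\eps .
\]

Let $h:=G(O)-2\delta$. If $c_1$ and then $c_2\in(0,1)$ are small absolute constants, these estimates and \eqref{wG} give \eqref{out}, and also
\[
w(X)\ge h+\delta\quad\text{for }|X-O|\le c_2\eps .
\]
Therefore $\Lambda\le C\eps^{-2}(h+\delta)^{-\lambda}$. We have $h/(h+\delta)\le e^{-\delta}$ and $(\lambda-1)\delta\ge cn\eps^2\ge cn^{2/3}$. Hence
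\[
\lambda\Lambda h^{\lambda-1}\le Cn^{4/3}e^{-cn^{2/3}}\le n^{-1/2}\le\eps^3 .\qedhere
\]
\end{proof}

By Lemma \ref{lemprof}, the formula
\[
\Psi_\sigma(\mu,\psi):=\left(\Lambda w^\lambda\one_B\,dA,\ \Lambda w^\lambda\one_{\HH\setminus\mathcal B}\right)
\]
defines a map of $\mathcal C$ into itself.

\begin{lem}\label{lemfix}
If $(\mu,\psi)$ is a fixed point of $\Psi_\sigma$, then $w(\gamma X)=w(X)$ for all $X\in\HH$, and $w$ solves \eqref{weq}.
\end{lem}

\begin{proof}
The sum $S$ in \eqref{wdef} and the set $\mathcal B$ are invariant under $\gamma$. Hence both $w$ and $\tilde w:=w(\gamma\,\cdot)$ solve
\[
w=S+\Lambda K(w^\lambda\one_{\HH\setminus\mathcal B}),
\]
and both satisfy \eqref{out}. By \eqref{small}, $\sup|w-\tilde w|\le C\eps^3\sup|w-\tilde w|$, so $\tilde w=w$. The left invariance of $dA$ now gives $S=\Lambda K(w^\lambda\one_{\mathcal B})$, and \eqref{weq} follows.
\end{proof}

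\begin{lem}\label{lemsig}
There is $\sigma_*$ with $|1/\sigma_*-2|\le\eps$ such that $\Psi_{\sigma_*}$ has a fixed point with $q=1$, and $\Psi_\sigma$ has a fixed point with $q>1$ for every $\sigma\in(1/3,\sigma_*)$.
\end{lem}

\begin{proof}
We first check that $\Psi_\sigma(\mu,\psi)$ is continuous in $(\sigma,\mu,\psi)$. Along a convergent sequence of such triples, $\gamma$ converges. By Lemma \ref{lemK}, so does each term in \eqref{wdef}, at each point $X$.

For $j\ge1$ we have $\gamma^j=(q^j,-T(1+q+\dots+q^{j-1}))$. Thus $\gamma^j$ and $\gamma^{-j}$ leave every compact subset of $\HH$ as $j\to\infty$, uniformly in $\gamma$. By the comparison in \eqref{Msum}, the tails of the series \eqref{wdef} are therefore uniformly small at each $X$. Hence $w$ converges pointwise and boundedly. It follows that $\Lambda$ converges, and $\one_{\mathcal B}$ converges almost everywhere. This proves continuity.

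Let $\sigma_1\in(1/3,2/3]$, and let $\Pi$ be the nearest point projection of $\R$ onto $[1/3,\sigma_1]$. By the Schauder--Tychonoff theorem, the map
\[
(\sigma,\mu,\psi)\mapsto\big(\Pi(\sigma+q-1),\,\Psi_\sigma(\mu,\psi)\big)
\]
has a fixed point in $[1/3,\sigma_1]\times\mathcal C$. If $q<1$ at this point, then $\sigma=1/3$, which contradicts \eqref{q}. Hence
\begin{equation}\label{alt}
\text{either }q=1,\quad\text{or }q>1\text{ and }\sigma=\sigma_1 .
\end{equation}

When $\sigma_1=2/3$, the second alternative also contradicts \eqref{q}. So the set of $\sigma\in[1/3,2/3]$ for which $\Psi_\sigma$ has a fixed point with $q=1$ is nonempty. It is compact, and we let $\sigma_*$ be its least element. The bound on $\sigma_*$ follows from \eqref{q}. For $\sigma_1<\sigma_*$, the first alternative in \eqref{alt} is impossible, so the second holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
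Let $\lambda_*:=1+\alpha/(\sigma_*\nu)$. Since $2/\alpha\le\eps$, Lemma \ref{lemsig} gives
\[
\lambda_*-\lambda_S(n,\alpha-1)\le\frac{2+\eps\alpha}{\nu}\le\frac{2\eps\alpha}{\nu}.
\]
Also
\[
\lambda_S(n,\alpha)-\lambda_S(n,\alpha-1)=\frac{2\alpha}{\nu-1}-\frac{2(\alpha-1)}{\nu}\ge\frac{2\alpha}{\nu^2}.
\]
This proves the upper bound in \eqref{window}. The lower bound will follow from Theorem \ref{thm1}(i) once we have a solution for $\lambda=\lambda_*$.

Under \eqref{sigma}, the exponent $\lambda_S(n,\alpha)$ corresponds to $\sigma=(\nu-1)/(2\nu)>1/3$. By \eqref{uw} and Remark \ref{rempos}, it therefore suffices to find, for each $\sigma\in(1/3,\sigma_*]$, a nontrivial bounded solution of \eqref{weq} whose product with $\rho^{-a}$ is also bounded. Let $w$ be the solution given by Lemmas \ref{lemfix} and \ref{lemsig}. Let $\Lambda$ and $h$ be the associated constants.
\smallskip

\noindent\underline{Case I.} Suppose $\sigma=\sigma_*$, so that $q=1$. Then $\mathcal B\subset\{\rho\ge1/2\}$. By \eqref{out}, \eqref{small}, and Lemma \ref{lembd}, the function $\rho^{-a}w$ is bounded. The corresponding solution $u$ satisfies $u(x,t-T)=u(x,t)$. Since $\lambda_*<\lambda_S(n,\alpha)$, Theorem \ref{thmA} shows that $u$ is not independent of $t$.
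\smallskip

\noindent\underline{Case II.} Suppose $\sigma<\sigma_*$, so that $q>1$. Now $w$ corresponds to a discretely self-similar solution that blows up at one point. We construct a bounded solution below it. For $\alpha=1$ and supercritical $\lambda$, Fila and Yanagida \cite{FY} obtained entire solutions from self-similar ones in a similar spirit.

The sets $\gamma^jB$ lie in $\{\rho\ge1/2\}$ for $j\ge0$, and in $\{t>1/10\}$ for $j<0$. By Lemma \ref{lembd}, $\rho^{-a}w$ is bounded in $\{t\le0\}$. For $k\ge1$ and $\theta\in[0,1]$, monotone iteration from $0$ gives a solution $v$ of
\[
v=\Lambda K\left(\theta w^\lambda\one_{\{t<-k\}}+v^\lambda\one_{\{-k\le t<0\}}\right),\qquad0\le v\le w .
\]
Let $v$ and $\tilde v$ be any two such solutions, with parameters $\theta$ and $\tilde\theta$. Let $d(t):=\sup_\rho\rho^{-a}|v-\tilde v|(\rho,t)$. Returning to the variables \eqref{uw}, we find that
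\[
d(t)\le C'|\theta-\tilde\theta|+C'\int_{-k}^t(t-\tau)^{\alpha-1}d(\tau)\,d\tau\quad\text{for }-k\le t\le0 .
\]
By Gronwall's inequality, $v(O)$ is uniquely determined by $\theta$ and depends continuously on it. It equals $0$ when $\theta=0$, and it equals $w(O)>0$ when $\theta=1$.

Given $\eta\in(0,w(O))$, choose for each $k$ a solution $v_k$ with $v_k(O)=\eta$. Along a subsequence, the bounded functions to which $K$ is applied converge weak$^*$. Hence $v_k$ converges pointwise in $\HH$. By dominated convergence, the limit $v^\eta$ satisfies
\[
v^\eta=\Lambda K\left((v^\eta)^\lambda\one_{\{t<0\}}\right),\qquad0\le v^\eta\le w,\qquad v^\eta(O)=\eta .
\]
Since $K(O,X')>0$ for $t'<0$, there is a sequence $\eta\to0$ along which $v^\eta\to0$ almost everywhere in $\{t<0\}$.

Every point $X=(\rho,t)\in\mathcal B$ with $t\ge0$ satisfies $\rho\le2$ and $\rho+t\ge1/10$. For such $X$ we have $M(X,X')\le CM(O,X')$ whenever $t'<0$. By dominated convergence, $v^\eta\to0$ uniformly on $\mathcal B\cap\{t\ge0\}$ along this sequence. In view of \eqref{out}, we can therefore fix $\eta>0$ such that
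\[
v^\eta\le h-\delta\quad\text{in all of }\{t\ge0\}.
\]

Finally, iterate the map
\[
V\mapsto v^\eta+\Lambda K\left(V^\lambda\one_{\{t\ge0\}}\right),
\]
starting from $V=v^\eta$. The iterates increase, and they equal $v^\eta$ for $t\le0$. They are at most $h$ for $t\ge0$, because $\Lambda h^\lambda K1\le C\eps^3\le\delta$. Their limit $V$ is thus a bounded solution of \eqref{weq} with $V(O)=\eta>0$. Moreover $V\le h$ wherever $\rho<1/2$. By \eqref{small} and Lemma \ref{lembd} with $t_1=\infty$, the function $\rho^{-a}V$ is bounded in $\HH$. This completes the proof.
\end{proof}

\end{document}
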